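\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\kk{\Bbbk}
\def\CP{\mathbb{CP}}
\def\BB{\mathbf B}
\def\Sl{\mathbf S}
\def\OO{\mathcal O}
\def\TDJ{\mathcal{DJ}}
\def\mm{\mathfrak m}
\def\Lg{\mathfrak g}
\def\Lh{\mathfrak h}
\def\La{\mathfrak a}
\def\Ln{\mathfrak n}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopy Gerstenhaber formality and monomial ideals]
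  {Homotopy Gerstenhaber formality\\and monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which rings generated in degree two are the cohomology of a
  simply connected space whose cochains are formal as a homotopy Gerstenhaber
  algebra. Over~$\F_p$, and for torsion-free rings over~$\Z$, they are exactly
  the quotients of polynomial rings by monomial ideals. This extends Franz's
  formality theorem for Davis--Januszkiewicz spaces to the largest possible
  class of such rings. As applications, a quasitoric manifold is homotopy
  Gerstenhaber formal over~$\Z$ if and only if it is a product of projective
  spaces, and a closed simply connected $4$-manifold with $b_2\ge3$ is not
  homotopy Gerstenhaber formal at any prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a space and $\kk$ a commutative ring. The normalized cochain algebra
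$C^*(X)=C^*(X;\kk)$ is a homotopy Gerstenhaber algebra (hga): it carries
operations $E_1,E_2,\dots$ that make its bar construction a dg~bialgebra
\cite{GV}. A commutative dga is an hga with $E_l=0$ for all $l\ge1$. We call $X$
\emph{hga formal} over~$\kk$ if $C^*(X)$ and $H^*(X)$ are quasi-isomorphic as
hgas. Since hgas are the algebras over an $E_2$-operad \cite{BF,MS}, this
property is also known as $E_2$-formality. Our starting point is the following
result \cite[Thm.~1.3]{Franz}.

\begin{theorem}[Franz]\label{thm:franz}
  The Davis--Januszkiewicz space of a finite simplicial complex~$\Sigma$ admits,
  for any~$\kk$, a quasi-isomorphism of hgas from its cochains to the
  Stanley--Reisner ring~$\kk[\Sigma]$.
\end{theorem}

Horel~\cite{Horel} has since shown that $E_2$-algebras over~$\F_p$ with
polynomial cohomology on finitely many even generators are formal. A version for
diagrams allowed him to reprove the formality of Davis--Januszkiewicz spaces
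over~$\F_p$ and to treat classifying spaces of compact Lie groups at primes not
dividing the order of the Weyl group. Heuts and Land~\cite{HL} proved Mandell's
conjecture that $n$-fold suspensions are $E_n$-formal. In the negative
direction, P\'al and Quick~\cite[Cor.~7.22]{PQ} showed that the cochains of a
non-trivial pro-$p$ group are never formal as an augmented $E_2$-algebra.

In this paper we find the exact range of cohomology rings, generated in
degree~$2$, to which Theorem~\ref{thm:franz} extends. A graded $\kk$-algebra is
called \emph{monomial} if it is isomorphic to $\kk[t_1,\dots,t_n]/I$, where all
$t_i$ have degree~$2$ and $I$ is a proper ideal generated by monomials. Such an
algebra is the cohomology of the subcomplex
\begin{equation}
  \TDJ_I=\bigcup_{t^\alpha\notin I}\CP^{\alpha_1}\times\dots\times\CP^{\alpha_n}
  \subset(\CP^\infty)^n,
\end{equation}
compare Trevisan~\cite{Trevisan}. Squarefree ideals give the usual
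Davis--Januszkiewicz spaces.

\begin{theorem}\label{thm:positive}
  For every proper monomial ideal~$I$ and every~$\kk$ there is a
  quasi-isomorphism of hgas $C^*(\TDJ_I)\to\kk[t_1,\dots,t_n]/I$.
\end{theorem}

We obtain this, together with a version that includes simplicial posets
(Theorem~\ref{thm:poset}), by keeping track of supports in Franz's construction.
Most of our work goes into the converse. It needs less than formality, and it
makes no assumption on the generators of the cohomology ring.

\begin{theorem}\label{thm:converse}
  Let $X$ be a simply connected space with finitely generated $H_2(X;\Z)$.
  Assume that $C^*(X;\kk)$ is quasi-isomorphic as an hga to some commutative dga.
  \begin{enumerate}
  \item[(i)] If $\kk$ is a field of characteristic~$p>0$, then the subalgebra of
    $H^*(X;\F_p)$ generated by the elements of degree~$2$ is monomial.
  \item[(ii)] If $\kk=\Z$, then the subring of $H^*(X;\Z)/\mathrm{torsion}$
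    generated by the elements of degree~$2$ is monomial.
  \end{enumerate}
\end{theorem}

The two theorems combine to the following classification.

\begin{corollary}\label{cor:classification}
  Let $\kk$ be $\Z$ or~$\F_p$, and let $R$ be a graded commutative $\kk$-algebra
  that is free as a $\kk$-module and generated by finitely many elements of
  degree~$2$. Then $R$ is the cohomology of a simply connected hga formal space
  of finite type if and only if $R$ is monomial. If $R$ is reduced, this happens
  if and only if $R$ is a Stanley--Reisner ring.
\end{corollary}

So Davis--Januszkiewicz spaces already account for all hga formal
quasi-isomorphism types with such a reduced cohomology ring.
Corollary~\ref{cor:classification} classifies rings; we do not claim that every
space with monomial cohomology is formal. For quasitoric manifolds, simply
connected $4$-manifolds and complete flag manifolds, however, we determine the
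integrally formal spaces themselves in Section~\ref{sec:formal}.

The idea behind Theorem~\ref{thm:converse} is to deform $C^*(X)$ along a
solution of $dx+E_1(x;x)=0$. These solutions are multiplicative $2$-cocycles, so
they are parametrized by a formal torus with coordinates~$z_i$. A commutative
model provides a second set of coordinates~$u_j$. We show in
Section~\ref{sec:twisting} that the matrix $(\partial\log z_i/\partial u_j)$
must preserve the relations among the classes of degree~$2$. Over~$\Q$ this is no
condition, as one can take $z_i=\exp u_i$. Over $\F_p$ or~$\Z$ it forces the
relations to be monomial (Section~\ref{sec:jacobians}). The contrast between
multiplicative and additive structures is also what drives the result of P\'al
and Quick. In our situation, in contrast to theirs, the two structures can be
reconciled for some non-trivial rings, and the problem is to find out for which.

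\section{Preliminaries}

\subsection{General}
We use the sign conventions of \cite[Secs.~2--4]{Franz}. Complexes are
$\Z$-graded, and $|a|$ is the degree of~$a$. We write
$\OO=\kk[[u_1,\dots,u_r]]$, $\mm=(u_1,\dots,u_r)$ and
$\partial_j=\partial/\partial u_j$. For a graded module~$A$, the graded
$\OO$-module $A[[u]]$ consists in degree~$n$ of the power series with
coefficients in~$A^n$. Multilinear operations extend from $A$ to~$A[[u]]$.

\subsection{Homotopy Gerstenhaber algebras}
Outside Section~\ref{sec:dj} we ignore units and augmentations, which can only
weaken the hypothesis of Theorem~\ref{thm:converse}. The bar construction
$\BB A=\bigoplus_{l\ge0}(\mathrm s^{-1}A)^{\otimes l}$ of an hga~$A$ is a
dg~bialgebra. Its differential is the coderivation given by $d[a]=-[da]$ and by
the component $(-1)^{|a|-1}[ab]$ of length one of~$d[a|b]$. Its product satisfies
\begin{equation}\label{eq:bar}
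  [a]*[b]=[a|b]+(-1)^{(|a|-1)(|b|-1)}[b|a]+(-1)^{|a|}[E_1(a;b)].
\end{equation}
The components of length one of $[x]*[a|b]$ and $[a|b]*[x]$ are
$(-1)^{|a|}[E_2(x;a,b)]$ and~$0$, respectively.

\begin{lemma}\label{lem:roof}
  If the hgas $A$ and~$B$ are quasi-isomorphic, then there are
  quasi-isomorphisms of hgas $A\leftarrow Q\to B$, the first one being surjective.
\end{lemma}

\begin{proof}
  The hga operad is a suboperad of the surjection operad
  \cite[\S1.6.6]{BF}, \cite{MS}, and its components are bounded complexes of
  free modules over the symmetric groups. By \cite[Thm.~12.3.A]{Fresse}, hgas
  therefore form a semi-model category whose weak equivalences are the
  quasi-isomorphisms and whose fibrations are the surjections. Let $Q\to A$ be an
  acyclic fibration with $Q$ cofibrant. To move along a zigzag, we have to produce
  a quasi-isomorphism $Q\to B'$ from quasi-isomorphisms $Q\to B''\leftarrow B'$.
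  We may assume $B'$ cofibrant. Factor $B'\to B''$ as an acyclic cofibration
  $B'\to\tilde B$ followed by an acyclic fibration. Lift $Q\to B''$
  to~$\tilde B$ and compose with a retraction $\tilde B\to B'$, which exists since
  $B'$ is fibrant.
\end{proof}

\subsection{Cochains}
The operation $E_l$ on~$C^*(X)$ is the transpose of the interval cut operation
$AW_{(1,2,1,3,\dots,1,l+1,1)}$, see \cite[Secs.~3 \&~4]{Franz}. We spell out the
cases we need. Let $\sigma$ be an $n$-simplex with $i$-th face~$\sigma_i$. For
$n\ge2$, let $\tau_i$ be the $2$-face of~$\sigma$ spanned by the vertex~$i$ and
its two neighbours in the cyclic order of $0,\dots,n$. For $|x|=2$ and $|a|=n-1$
one has
\begin{align}
  \label{eq:d}
  (da)(\sigma)&=\sum_{i=0}^n(-1)^{n+i}\,a(\sigma_i),\\
  \label{eq:E1}
  \bigl(E_1(x;a)+E_1(a;x)\bigr)(\sigma)&=\sum_{i=0}^n(-1)^{n+i}\,x(\tau_i)\,a(\sigma_i).
\end{align}
The terms $i=0,n$ in~\eqref{eq:E1} make up $E_1(x;a)$; for $n=1$ both operations
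vanish. If instead $|a|=i$ and $|b|=n-i$, then
\begin{align}
  (ab)(\sigma)&=(-1)^{|a||b|}\,a(\sigma(0,\dots,i))\,b(\sigma(i,\dots,n)),\\
  \label{eq:E2}
  E_2(x;a,b)(\sigma)&=x(\sigma(0,i,n))\,(ab)(\sigma).
\end{align}

\section{Twisting elements}\label{sec:twisting}

A \emph{twisting element} for an hga~$A$ is an $x\in A^2[[u]]$ without constant
term such that
\begin{equation}\label{eq:MC}
  dx+E_1(x;x)=0.
\end{equation}
This equation was studied by Kadeishvili~\cite{Kadeishvili}. Given~$x$, we define
\begin{equation}
  d_xa=da+E_1(x;a)+E_1(a;x),\qquad a\cdot_xb=ab+E_2(x;a,b)
\end{equation}
for $a,b\in A[[u]]$. The next lemma is an instance of the usual twisting
procedure.

\begin{lemma}\label{lem:twist}
  Let $x$ be a twisting element for~$A$.
  \begin{enumerate}
  \item[(i)] The map $d_x$ is a differential and a derivation of~$\cdot_x$.
    Hence the cohomology $H_x(A)$ of $(A[[u]],d_x)$ inherits an $\OO$-bilinear
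    product. Each $\partial_jx$ is a $d_x$-cocycle.
  \item[(ii)] A quasi-isomorphism of hgas $\phi\colon A\to B$ induces a
    multiplicative isomorphism $H_x(A)\to H_{\phi(x)}(B)$, which sends
    $[\partial_jx]$ to $[\partial_j\phi(x)]$.
  \item[(iii)] If $\rho\colon Q\to A$ is a surjective quasi-isomorphism of hgas,
    then $x$ lifts to a twisting element for~$Q$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For any $x$ of degree~$2$, the element $\omega=-[x]\in(\BB A)[[u]]$ is primitive
  of degree~$1$. By~\eqref{eq:bar} we have
  \begin{equation}\label{eq:curvature}
    d\omega+\omega*\omega=[\Omega(x)],\qquad\text{where}\quad
    \Omega(x)=dx+E_1(x;x).
  \end{equation}
  If $\Omega(x)=0$, then $D=d+[\omega,-]$ is a coderivation with $D^2=0$ and
  $D1=0$. We have $D[a]=-[d_xa]$, and the component of length one of $D[a|b]$ is
  $(-1)^{|a|-1}[a\cdot_xb]$. So the first claim of~(i) follows from $D^2[a]=0$ and
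  $D^2[a|b]=0$. Applying $\partial_j$ to~\eqref{eq:MC} gives $d_x\partial_jx=0$.

  The mapping cone of the twisted map in~(ii) is of the form $C[[u]]$ for an
  acyclic complex~$C$, and its differential agrees with that of~$C$
  modulo~$\mm$. It is acyclic because one can bound a cocycle order by order.

  For~(iii), take any lift~$\tilde x$ without constant term. The coefficients
  of~$\Omega(\tilde x)$ lie in the acyclic complex $\ker\rho$.
  Differentiating~\eqref{eq:curvature} gives
  $d[\Omega]=[\Omega]*\omega-\omega*[\Omega]$. Hence the part of
  $\Omega(\tilde x)$ of lowest order~$N$ in~$u$ is a cocycle, and so equal to
  $d\kappa$ for some $\kappa$ homogeneous of order~$N$ with coefficients in
  $\ker\rho$. Then $\Omega(\tilde x-\kappa)$ has order greater than~$N$. The
  successive corrections converge to the desired lift.
\end{proof}

For cochains the deformation can be undone explicitly. This reflects the relation
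between simplicial and Hochschild cochains found by Gerstenhaber and
Schack~\cite{GS}. Note that $C^*(X)[[u]]=C^*(X;\OO)$.

\begin{lemma}\label{lem:untwist}
  Let $x$ be a twisting element for~$C^*(X)$, and define
  $c(\tau)=1+x(\tau)\in\OO^\times$ for each $2$-simplex~$\tau$. There is a
  multiplicative $\OO$-linear isomorphism $H_x(C^*(X))\to H^*(X)[[u]]$. It is the
  identity modulo~$\mm$ and sends $[\partial_jx]$ to the class of the cocycle
  $\tau\mapsto\partial_jc(\tau)/c(\tau)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:d} and~\eqref{eq:E1}, equation~\eqref{eq:MC} says that
  \begin{equation}\label{eq:flip}
    c(\sigma(0,1,2))\,c(\sigma(0,2,3))=c(\sigma(0,1,3))\,c(\sigma(1,2,3))
  \end{equation}
  for every $3$-simplex~$\sigma$. Given an $n$-simplex~$\sigma$ with $n\ge2$,
  triangulate the polygon with vertices $0,\dots,n$, and let $w(\sigma)$ be the
  product of the values of~$c$ on the corresponding $2$-faces of~$\sigma$. Any two
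  triangulations are connected by flips of diagonals, so $w(\sigma)$ is
  well-defined by~\eqref{eq:flip}. Put $w(\sigma)=1$ for $n\le1$. Choosing
  suitable triangulations, we get
  \begin{equation*}
    w(\sigma)=c(\tau_i)\,w(\sigma_i),\qquad
    w(\sigma)=c(\sigma(0,i,n))\,w(\sigma(0,\dots,i))\,w(\sigma(i,\dots,n)).
  \end{equation*}
  (For $i=0,n$ the second formula holds since $c=1$ on degenerate simplices.)
  Define an automorphism~$\Psi$ of the $\OO$-module $C^*(X;\OO)$ by
  $(\Psi a)(\sigma)=w(\sigma)a(\sigma)$. By \eqref{eq:d}--\eqref{eq:E2}, the two
  formulas imply $d_x\Psi=\Psi d$ and $\Psi a\cdot_x\Psi b=\Psi(ab)$. The inverse
  of~$\Psi$ induces the required map since $w=c$ on $2$-simplices.
\end{proof}

\begin{proposition}\label{prop:Phi}
  Let $h_1,\dots,h_r\in H_2(X;\Z)$ be such that evaluation on them is an
  isomorphism $H^2(X;\kk)\to\kk^r$, and let $t_1,\dots,t_r$ be the dual basis.
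  If $C^*(X)$ is quasi-isomorphic as an hga to a commutative dga, then there are
  $z_1,\dots,z_r\in\OO$ and an automorphism~$\Phi$ of the graded $\OO$-algebra
  $H^*(X)[[u]]$ such that
  \begin{equation}\label{eq:Phi}
    z_i\equiv1+u_i\pmod{\mm^2}\qquad\text{and}\qquad
    \Phi(t_j)=\sum_{i=1}^r\frac{\partial_jz_i}{z_i}\,t_i.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $A$ be the commutative dga. Choose $A\leftarrow Q\to C^*(X)$ as in
  Lemma~\ref{lem:roof}, and use these maps to identify $H^*(A)$ with~$H^*(X)$.
  Let $a_j\in A^2$ be a cocycle representing~$t_j$. Since all $E_l$ vanish on~$A$,
  the element $y=\sum u_ja_j$ is twisting, $H_y(A)=H^*(X)[[u]]$ as algebras, and
  $[\partial_jy]=t_j$.

  Lift $y$ to a twisting element for~$Q$, and let $x$ be its image
  in~$C^2(X;\OO)$. Lemmas \ref{lem:twist} and~\ref{lem:untwist} give isomorphisms
  $H_y(A)\cong H_x(C^*(X))\cong H^*(X)[[u]]$. Their composition~$\Phi$ is the
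  identity modulo~$\mm$, and $\Phi(t_j)=[\partial_jc/c]$. Represent $h_i$ by a
  cycle $\sum n_\tau\tau$ and set $z_i=\prod c(\tau)^{n_\tau}\in1+\mm$. Then
  $\partial_jc/c$ takes the value $\partial_jz_i/z_i$ on~$h_i$, which is the
  formula for~$\Phi(t_j)$. Reducing it modulo~$\mm$ shows
  $\partial_jz_i(0)=\delta_{ij}$.
\end{proof}

\section{Logarithmic Jacobians}\label{sec:jacobians}

This section is purely algebraic. Let $\kk_0$ be a subring of~$\kk$, and let $V$
be the free $\kk_0$-module with basis $t_1,\dots,t_r$; tensor products are
over~$\kk_0$. Fix $z_1,\dots,z_r\in\OO$ with $z_i\equiv1+u_i$ modulo~$\mm^2$. Their
\emph{logarithmic Jacobian} is the automorphism~$M$ of $V\otimes\OO$ given by
\begin{equation}
  Mt_j=\sum_iM_{ij}\,t_i,\qquad M_{ij}=\partial_jz_i/z_i.
\end{equation}
It is the identity modulo~$\mm$. We extend it to an automorphism of the algebra
$\OO[t_1,\dots,t_r]$.

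\begin{theorem}\label{thm:jacobian}
  Assume that $\kk_0=\F_p$ and $\kk$ is a field, or that $\kk_0=\kk=\Z$. Let
  $I\subset\kk_0[t_1,\dots,t_r]$ be a homogeneous ideal such that the quotient is
  free over~$\kk_0$. If $M(I\otimes\OO)=I\otimes\OO$, then $I$ is generated by
  monomials in some basis of~$V$.
\end{theorem}

The proof produces many idempotents of rank one that preserve~$I$
infinitesimally. For $v\in V$ and $\alpha\in V^*$ we write $v\otimes\alpha$ for
the endomorphism $w\mapsto\alpha(w)v$. We also put
\begin{equation}
  \Gamma_j=(\partial_jM)\,M^{-1}\in\End(V)\otimes\OO.
\end{equation}

\begin{lemma}\label{lem:idempotent}
  Assume that $\kk_0=\F_p$ and $\kk$ is a field, or that $\kk_0=\kk=\Z_p$. Let
  $\Lg\subset\End(V)$ be a submodule such that $\Gamma_j\in\Lg\otimes\OO$ for
  all~$j$. Let $W'\subsetneq W$ be $\Lg$-stable subspaces of $\bar V=V/pV$. Then
  $\Lg$ contains an idempotent of rank one that acts non-trivially on $Q=W/W'$.
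\end{lemma}

\begin{proof}
  The $z_i-1$ are coordinates on~$\OO$. Put $\theta_i=z_i\,\partial/\partial z_i$.
  The chain rule gives
  \begin{equation}\label{eq:chain}
    \partial_l=\sum_iM_{il}\,\theta_i
    \qquad\text{and}\qquad
    M^{-1}t_l=\sum_i\theta_l(u_i)\,t_i.
  \end{equation}
  Since $\partial_jM_{il}=\partial_lM_{ij}$, we have
  $\Gamma_jMt_l=\partial_l(Mt_j)=\sum_iM_{il}\,\theta_i(Mt_j)$. As $M$ is
  invertible, it follows that
  \begin{equation}\label{eq:Gamma}
    \Gamma_jt_i=\theta_i(Mt_j).
  \end{equation}
  For $N\ge1$, the ring $\OO_N=\OO/(p^N,z_1^{p^N}-1,\dots,z_r^{p^N}-1)$ is free
  over $\kk/p^N$ on the monomials $z^\alpha$ with $\alpha\in(\Z/p^N)^r$. The
  $\theta_i$ act on it by $\theta_iz^\alpha=\alpha_iz^\alpha$. We regard $\alpha$
  as the linear form $t_i\mapsto\alpha_i$. Note that
  $\OO_1=(\kk/p)[u]/(u_1^p,\dots,u_r^p)$, on which the $\partial_j$ act as well.

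  We first show that over~$\OO_1$ the map~$M$ preserves $W\otimes\OO_1$. For
  $w\in W$, the class $y$ of~$Mw$ in $(\bar V/W)\otimes\OO_1$ has no constant term
  and satisfies $\partial_jy=\Gamma_jy$. If $y$ were non-zero of order $m\ge1$
  in~$u$, then some $\partial_jy$ would have order~$m-1$, because all exponents
  are less than~$p$. But $\Gamma_jy$ has order at least~$m$. So $y=0$. The same
  applies to~$W'$, and $M$ induces an automorphism $M_Q$ of $Q\otimes\OO_1$.

  Next we show that $\det M_Q\in\OO_1$ is not constant. Let $w_1,\dots,w_q\in W$
  lift a basis of~$Q$, and let $\lambda_1,\dots,\lambda_q$ be linear forms
  on~$\bar V$ that vanish on~$W'$ and are dual to the~$w_b$. Write
  $w_b=\sum_lw_{bl}t_l$ and $\vartheta_b=\sum_lw_{bl}\theta_l$, and put
  $g_a=\sum_i\lambda_a(t_i)u_i$. By~\eqref{eq:chain},
  \begin{equation*}
    \det M_Q^{-1}=\det(\vartheta_bg_a)_{a,b}.
  \end{equation*}
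  The right-hand side is multilinear in the~$g_a$. For monomials
  $g_a=z^{\alpha^a}$ it equals $z^{\alpha^1+\dots+\alpha^q}\det(\alpha^a(w_b))$,
  and this vanishes if $\alpha^1+\dots+\alpha^q=0$. Thus the coefficient of~$z^0$
  in the unit $\det M_Q^{-1}$ is zero, so that it cannot be constant. (This is the
  familiar non-exactness of logarithmic volume forms in characteristic~$p$.)
  Consequently there is a~$j$ with
  \begin{equation}\label{eq:trace}
    \tr_Q\Gamma_j=\partial_j(\det M_Q)/\det M_Q\ne0\quad\text{in }\OO_1.
  \end{equation}

  Now expand $Mt_j=\sum_\alpha z^\alpha v_\alpha$ over~$\OO_N$.
  By~\eqref{eq:Gamma} we have
  $\Gamma_j=\sum_\alpha z^\alpha\,v_\alpha\otimes\alpha$. Hence each
  $v_\alpha\otimes\alpha$ lies in the image of $\Lg\otimes\kk/p^N$, and
  by~\eqref{eq:trace} one of them has non-zero trace on~$Q$.

  We deduce that there are $v\in V$ and $\alpha\in V^*$ with
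  $v\otimes\alpha\in\Lg$ and $\tr_Q(v\otimes\alpha)\ne0$. If $\kk_0=\F_p$, take
  $N=1$ and apply to~$v_\alpha$ an $\F_p$-linear map $\kk\to\F_p$ that does not
  kill this trace. If $\kk_0=\Z_p$, the pairs $(v,\alpha)$ with
  $v\otimes\alpha\in\Lg+p^N\End(V)$ and non-zero trace on~$Q$ form a decreasing
  sequence of non-empty compact sets, and we take a pair in the intersection.

  Finally, $(v\otimes\alpha)^2=\alpha(v)\,v\otimes\alpha$, and $v\otimes\alpha$ is
  not nilpotent modulo~$p$. So $\alpha(v)$ is a unit, and
  $v\otimes\alpha/\alpha(v)$ is the idempotent we want.
\end{proof}

Over a field we combine this with standard facts on linear algebraic groups, for
which we refer to~\cite{Borel}.

\begin{lemma}\label{lem:irreducible}
  Let $Q$ be a finite-dimensional vector space over~$\bar\F_p$, and let
  $H\subset GL(Q)$ be a smooth connected closed subgroup acting irreducibly. If
  its Lie algebra~$\Lh$ contains an idempotent~$e$ of rank one, then the
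  $H$-conjugates of~$e$ span $\End(Q)$.
\end{lemma}

\begin{proof}
  The span~$\La$ of the conjugates is $H$-stable, hence a Lie ideal of~$\Lh$. We
  claim that $e\Lh\subset\La$. The group $H$ is reductive since it has a faithful
  irreducible representation. The semisimple element~$e$ is tangent to a maximal
  torus \cite[11.8]{Borel}. So it suffices to show $ex\in\La$ when $x$ is tangent
  to this torus or is a root vector. In either case $[e,x]=\gamma x$ for a
  scalar~$\gamma$.

  If $\gamma=0$, then $ex=exe$ is a multiple of~$e$. Otherwise $x$ is a root
  vector lying in~$\La$, and $x=x_++x_-$ with $x_+=ex(1-e)$ and $x_-=(1-e)xe$.
  One of the two summands vanishes. For odd~$p$ this is because
  $[e,x_\pm]=\pm x_\pm$. For $p=2$ we have $x^2=0$ since $x$ is tangent to a copy
  of the additive group. Hence $x_-x_+=(1-e)x^2(1-e)=0$. As $x_-$ and~$x_+$ factor
  through the line~$eQ$, one of them is zero. Thus $ex=x_+$ equals $0$ or~$x$,
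  proving the claim.

  By conjugating the claim we see that $\La$ is closed under products. Its radical
  is nilpotent and normalized by~$H$, hence zero by irreducibility. So $\La$ is a
  product of matrix algebras. Its central idempotents are fixed by the connected
  group~$H$, hence scalar. Therefore $\La$ is a single matrix algebra containing
  the identity of~$Q$. Having an element of rank one, it equals $\End(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobian} for $\kk_0=\F_p$]
  Let $G$ be the identity component of the stabilizer of~$I$ in~$GL(V)$, with its
  reduced structure. It is a smooth connected group over~$\F_p$; let $\Lg$ be its
  Lie algebra. Since $\OO$ is a domain and $M(0)=1$, we have $M\in G(\OO)$. Then
  $M+\epsilon\,\partial_jM$ is a point of~$G$ over $\OO[\epsilon]/(\epsilon^2)$,
  whence $\Gamma_j\in\Lg\otimes\OO$.

  Let $Q_1,\dots,Q_s$ be the factors of a composition series of the
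  $G$-module~$V$. By Lemma~\ref{lem:idempotent} there is an idempotent
  $e_i\in\Lg$ of rank one that acts non-trivially on~$Q_i$. It then acts as zero
  on the other factors. The division algebra $\End_G(Q_i)$ acts on the line
  $e_iQ_i$, so it is~$\F_p$, and $Q_i$ is absolutely irreducible. Apply
  Lemma~\ref{lem:irreducible} to the image of~$G$ in $GL(Q_i\otimes\bar\F_p)$.
  The conjugates of~$e_i$ lie in $\Lg\otimes\bar\F_p$ and still act as zero on the
  other factors. We conclude that $\Lg\to\prod_i\End(Q_i)$ is onto. Hence
  $G\to\prod_iGL(Q_i)$ is smooth and surjective.

  The target contains a split torus~$D$ of dimension~$r$. The identity component
  of its preimage has a maximal torus~$T$ defined over~$\F_p$, and $T$ maps
  onto~$D$ \cite[18.2, 11.14]{Borel}. Since $T\subset GL(V)$ has dimension at
  most~$r$, the map $T\to D$ is an isogeny. So $T$ is split of dimension~$r$, that
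  is, the full diagonal torus for some basis of~$V$. An ideal stable under this
  torus is spanned by monomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobian} for $\kk_0=\Z$]
  Let $\Lg\subset\End(V)$ be the Lie ring of all endomorphisms whose extension as
  a derivation preserves~$I$. The quotient $\End(V)/\Lg$ is torsion-free because
  $\Z[t]/I$ is. The derivation of $\OO[t]$ extending~$\Gamma_j$ is
  $\partial_j-M\partial_jM^{-1}$. It preserves $I\otimes\OO$, so
  $\Gamma_j\in\Lg\otimes\OO$.

  Fix a prime~$p$ and put $\Lg_p=\Lg\otimes\Z_p$. Let $\La\subset\Lg_p$ be the
  span of the idempotents of rank one in~$\Lg_p$. For such an idempotent~$e$ and
  $x\in\Lg_p$ we have
  \begin{equation*}
    2\,ex(1-e)=[e,[e,x]]+[e,x],
  \end{equation*}
  whence $ex(1-e)\in\Lg_p$. Since $e+ex(1-e)$ is again an idempotent of rank one
  and $exe\in\Z_pe$, we get $ex\in\La$. Similarly $xe\in\La$. Thus $\La$ is a
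  two-sided ideal in the unital associative algebra~$\Lambda$ generated
  by~$\Lg_p$.

  Let $Q_1,\dots,Q_s$ be the factors of a composition series of the
  $\Lambda$-module $V/pV$. Lemma~\ref{lem:idempotent} gives $e_i\in\La$ acting
  with rank one on~$Q_i$ and as zero on the other factors. As before
  $\End_\Lambda(Q_i)=\F_p$, so that $\Lambda$ maps onto $\End(Q_i)$. Using the
  ideals $\Lambda e_i\Lambda$, we see that $\La\to\prod_i\End(Q_i)$ is onto. The
  kernel of $\Lambda\to\prod_i\End(Q_i)$ is topologically nilpotent, hence
  contained in the Jacobson radical. It follows that $\La=\Lg_p=\Lambda$.

  Because $\Lambda$ is finite over~$\Z_p$, the $r$ diagonal matrix units of
  $\prod_i\End(Q_i)$ lift to orthogonal idempotents in~$\Lg_p$. These are the
  diagonal matrix units for some basis of $V\otimes\Z_p$. Since $\Lg_p$ is closed
  under products and has torsion-free cokernel, it is spanned by matrix units in
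  this basis. Modulo its largest nilpotent ideal it is therefore a product of
  matrix algebras over~$\Z_p$ whose sizes add up to~$r$.

  We now vary~$p$. The subgroup $\Lg=\End(V)\cap\Lg_p$ is a ring. Let $\Ln$ be its
  intersection with the radical of $\Lg\otimes\Q$. Then $\Ln\otimes\Z_p$ is the
  largest nilpotent ideal of~$\Lg_p$, so $(\Lg/\Ln)\otimes\Z_p$ is a product of
  matrix algebras as above for every~$p$. The centre of $\Lg/\Ln$ is thus finite
  \'etale over~$\Z$, hence a product of copies of~$\Z$ by Minkowski's theorem. The
  corresponding factors of $\Lg/\Ln$ are Azumaya algebras over~$\Z$. They are
  matrix algebras because the Brauer group of~$\Z$ vanishes and projective
  $\Z$-modules are free.

  So $\Lg/\Ln$ contains $r$ non-zero orthogonal idempotents. They lift along the
  nilpotent ideal~$\Ln$ to the diagonal matrix units for some basis
  $t'_1,\dots,t'_r$ of~$V$. In other words, $I$ is stable under all operators
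  $t'_i\,\partial/\partial t'_i$. Hence $I\otimes\Q$ is spanned by monomials in
  the~$t'_i$, and so is~$I$ since the quotient is torsion-free.
\end{proof}

\section{Davis--Januszkiewicz spaces with multiplicities}\label{sec:dj}

A \emph{monomial poset} is a poset~$P$ with a least element, together with a map
$\mu\colon P\to\N^n$ with finite fibres that restricts for each $q\in P$ to an
isomorphism $P_{\le q}\cong\{\beta\in\N^n\mid\beta\le\mu(q)\}$. Morphisms are
order-preserving maps commuting with~$\mu$. With
$\CP^\alpha=\prod_i\CP^{\alpha_i}$ we set
\begin{equation}
  \TDJ_P=\colim_{q\in P}\CP^{\mu(q)}.
\end{equation}
This is a CW~complex with one cell of dimension $2|\mu(q)|$ for each~$q$, where
$|\alpha|=\sum\alpha_i$. Let $\Sl_P$ be the graded coalgebra with basis elements
$y_q$ of degree $2|\mu(q)|$ and diagonal
\begin{equation}
  \Delta y_q=\sum y_{q'}\otimes y_{q''},
\end{equation}
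summed over all $q',q''\le q$ with $\mu(q')+\mu(q'')=\mu(q)$. We write $\kk[P]$
for the dual algebra.

\begin{example}\label{ex:posets}
  The exponents of the monomials outside a proper monomial ideal~$I$ form a
  monomial poset with $\TDJ_P=\TDJ_I$ and $\kk[P]=\kk[t]/I$. For a finite
  simplicial poset~$\Sigma$ with vertices in $\{1,\dots,n\}$, take the pairs
  $(\sigma,\alpha)$ such that the support of $\alpha\in\N^n$ is the vertex set
  of~$\sigma\in\Sigma$, ordered componentwise. This gives the
  Davis--Januszkiewicz space and the face ring considered in
  \cite[Sec.~6]{Franz}.
\end{example}

Let $G=B\Z$ be the simplicial circle and $T=G^n$. The $l$-simplices of the
universal bundle~$EG$ are the tuples $(g_l,\dots,g_0)$ with $g_i\in G_i$, see
\cite[\S21]{May}. The group acts on the first entry, the projection
$\pi\colon EG\to BG$ drops it, and the contraction~$S$ puts an identity element in
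front of the tuple. We have $ET=(EG)^n$ with basepoint~$e_0$, and $S$ acts
componentwise.

We recall Franz's map. The coalgebra $H(BT)$ is $\Sl_{\N^n}$, with basis
$(y_\alpha)$ dual to the monomials. Choose a generating cycle in~$C_1(G)$, and let
$c_i\in C_1(T)$ be its copy in the $i$-th factor. Define
\begin{equation}\label{eq:F}
  F(y_0)=e_0,\qquad
  F(y_\alpha)=S\sum_{\alpha_i>0}c_i\cdot F(y_{\alpha-\epsilon_i})\quad(\alpha\ne0),
\end{equation}
where $\epsilon_i$ is the $i$-th unit vector. By \cite[Thm.~5.3]{Franz}, the map
$f=\pi_*F\colon H(BT)\to C(BT)$ is a morphism of dg~coalgebras that induces the
identity in homology, and $AW_\nu f=0$ for every non-degenerate surjection~$\nu$
in which exactly one value is repeated. The surjections defining the~$E_l$,
$l\ge1$, are of this kind.

We use the following form of the classical filtration of a bar construction. The
\emph{weight} of a simplex in $EG$ or~$BG$ is the number of its entries that are
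not identity elements. Face and degeneracy maps do not increase it. Let
$D^m\subset EG$ and $B^m\subset BG$ be the simplicial subsets of weight at
most~$m$, and let $E^m=\pi^{-1}(B^m)$. Then
\begin{equation}\label{eq:inclusions}
  E^{m-1}\subset D^m\subset E^m\qquad\text{and}\qquad S(D^m)\subset D^m.
\end{equation}
In particular, $D^m$ is contractible.

\begin{lemma}\label{lem:filtration}
  The homology $H(B^m,B^{m-1};\Z)$ is $\Z$, concentrated in degree~$2m$. There is
  a map $\psi\colon|BG|\to\CP^\infty$ that sends $|B^m|$ to~$\CP^m$ and induces
  isomorphisms $H(B^m,B^{m-1})\to H(\CP^m,\CP^{m-1})$ for all~$m$.
\end{lemma}

\begin{proof}
  For $m\ge1$, the simplices in $D^m\setminus E^{m-1}$ are those with trivial
  first entry and weight exactly~$m$. They correspond bijectively under~$\pi$ to
  $B^m\setminus B^{m-1}$. Therefore
  \begin{equation*}
    B^m=B^{m-1}\cup_{E^{m-1}}D^m,\qquad
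    E^m=E^{m-1}\cup_{G\times E^{m-1}}(G\times D^m).
  \end{equation*}
  The shear map $(g,e)\mapsto(g,ge)$ identifies the second pushout up to homotopy
  with the join $G*E^{m-1}$. As $E^0=G$, we get $E^m\simeq S^{2m+1}$. The first
  pushout now gives the relative homology.

  The simply connected space $|B^1|$ is a homology $2$-sphere, so we can choose a
  pointed equivalence $|B^1|\to\CP^1$. For $m\ge2$, the only obstruction to
  extending a map $|B^{m-1}|\to\CP^m$ over $|B^m|$ has coefficients in
  $\pi_{2m-1}(\CP^m)=0$. The resulting map~$\psi$ is an isomorphism on~$H^2$, hence
  on all cohomology and homology groups. The claim follows since
  $H_{2m}(B^m,B^{m-1})\cong H_{2m}(B^m)\cong H_{2m}(BG)$.
\end{proof}

For $\alpha\in\N^n$ write $D^\alpha=\prod_iD^{\alpha_i}$,
$B^\alpha=\prod_iB^{\alpha_i}$ and
$\partial B^\alpha=\bigcup_{\beta<\alpha}B^\beta$.

\begin{lemma}\label{lem:support}
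  The cycle $f(y_\alpha)$ lies in $C(B^\alpha)$, and its class is a basis of
  $H(B^\alpha,\partial B^\alpha)$.
\end{lemma}

\begin{proof}
  We show $F(y_\alpha)\in C(D^\alpha)$ by induction on~$|\alpha|$. Multiplication
  by~$c_i$ carries $C(D^{\alpha-\epsilon_i})$ into the chains on the product in
  which the $i$-th factor $D^{\alpha_i-1}$ is replaced by $E^{\alpha_i-1}$.
  By~\eqref{eq:inclusions} this product lies in~$D^\alpha$, which is stable
  under~$S$. So \eqref{eq:F} gives the inductive step, and
  $f(y_\alpha)\in C(B^\alpha)$.

  By Lemma~\ref{lem:filtration} and the K\"unneth theorem,
  $H_{2|\alpha|}(B^\alpha)$ maps isomorphically both to
  $H(B^\alpha,\partial B^\alpha)$ and to $\kk\,y_\alpha\subset H(BT)$. Since $f$
  induces the identity in homology, the second claim follows.
\end{proof}

\begin{theorem}\label{thm:poset}
  For every monomial poset~$P$ and every~$\kk$ there is a quasi-isomorphism of
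  augmented hgas $C^*(\TDJ_P)\to\kk[P]$, natural in~$P$.
\end{theorem}

\begin{proof}
  A simplex $b\in BT$ has a weight $\wt b\in\N^n$, and it lies in~$B^\alpha$ if
  and only if $\wt b\le\alpha$. The simplices of $DJ_P=\colim_qB^{\mu(q)}$ are
  therefore the pairs $(q,b)$ with $\wt b=\mu(q)$. If we filter $C(DJ_P)$
  by~$|\mu(q)|$, the associated graded complex is
  $\bigoplus_qC(B^{\mu(q)},\partial B^{\mu(q)})$.

  Define $f_P\colon\Sl_P\to C(DJ_P)$ by sending $y_q$ to the image of
  $f(y_{\mu(q)})$ under $B^{\mu(q)}\to DJ_P$. On the subcoalgebra $\Sl_{P_{\le q}}$
  it is a restriction of~$f$ followed by the map induced by $B^{\mu(q)}\to DJ_P$.
  Since $C(B^{\mu(q)})$ is a direct summand of~$C(BT)$ as a graded module, $f_P$
  is a morphism of dg~coalgebras with $AW_\nu f_P=0$ for the same
  surjections~$\nu$ as above. By Lemma~\ref{lem:support} it is a quasi-isomorphism
  on each filtration quotient, hence a quasi-isomorphism.

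  The products of~$\psi$ define a simplicial map from $DJ_P$ to the singular set
  of~$\TDJ_P$. It is a homology isomorphism by Lemma~\ref{lem:filtration} and the
  same filtration. The composition $\Sl_P\to C(\TDJ_P)$ is a quasi-isomorphism of
  non-negatively graded free complexes, and so a homotopy equivalence. Its
  transpose is a quasi-isomorphism of augmented dgas that annihilates the
  operations~$E_l$ for $l\ge1$. All choices were made independently of~$P$, which
  gives naturality.
\end{proof}

In view of Example~\ref{ex:posets}, this proves Theorem~\ref{thm:positive}.

\section{Formal spaces}\label{sec:formal}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
  In case~(i) let $h_1,\dots,h_r\in H_2(X;\Z)$ lift a basis of $H_2(X;\Z)/p$, and
  in case~(ii) a basis of $H_2(X;\Z)/\mathrm{torsion}$.
  Proposition~\ref{prop:Phi} applies and yields $z_1,\dots,z_r$ and~$\Phi$.
  By~\eqref{eq:Phi}, the canonical map $\OO[t]\to H^*(X;\kk)[[u]]$ intertwines the
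  logarithmic Jacobian~$M$ with~$\Phi$. Hence $M$ preserves its kernel as well as
  the preimage of the $\Z$-torsion.

  In case~(i), let $I$ be the kernel of $\F_p[t]\to H^*(X;\F_p)$. The map
  $H^*(X;\F_p)\otimes\kk\to H^*(X;\kk)$ is injective, so the kernel above is
  $I\otimes\OO$. In case~(ii), let $I$ be the kernel of
  $\Z[t]\to H^*(X;\Z)/\mathrm{torsion}$. As $I$ is finitely generated in each
  degree, the preimage of the torsion is $I\otimes\OO$. In both cases
  Theorem~\ref{thm:jacobian} shows that $I$ is monomial in a suitable basis.
\end{proof}

Corollary~\ref{cor:classification} follows from Theorems \ref{thm:positive}
and~\ref{thm:converse}, given that a monomial algebra over $\Z$ or~$\F_p$ is
reduced exactly if its ideal is squarefree.

\begin{addendum}\label{add:ring}
  If $H_*(X;\Z)$ is free of finite type, then Theorem~\ref{thm:converse}\,(i)
  holds for every ring~$\kk$ in which $p$ is not invertible.
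\end{addendum}

\begin{proof}
  Proposition~\ref{prop:Phi} gives an automorphism of $H^*(X;\Z)\otimes\kk[[u]]$.
  Extend scalars along a map from~$\kk$ to a field of characteristic~$p$, and
  argue as before.
\end{proof}

We end with applications to manifolds. A monomial algebra satisfying Poincar\'e
duality has only one non-zero monomial that is maximal with respect to
divisibility. It is therefore of the form
\begin{equation}\label{eq:PD}
  \kk[t_1,\dots,t_r]/(t_1^{a_1+1},\dots,t_r^{a_r+1})
  =H^*(\CP^{a_1}\times\dots\times\CP^{a_r})
\end{equation}
with all $a_i\ge1$. Conversely, products of projective spaces are hga formal by
Theorem~\ref{thm:positive}.

\begin{corollary}\label{cor:manifolds}
  The following spaces are hga formal over~$\Z$ exactly in the cases stated.
  \begin{enumerate}
  \item[(i)] A quasitoric manifold, if and only if it is homeomorphic to a product
    of complex projective spaces.
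  \item[(ii)] A closed simply connected $4$-manifold, if and only if it is
    homotopy equivalent to $S^4$, $\CP^2$ or $S^2\times S^2$.
  \item[(iii)] The quotient of a compact simply connected Lie group~$K$ by a
    maximal torus, if and only if $K\cong SU(2)^r$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  A quasitoric manifold is simply connected, and its cohomology is torsion-free
  and generated in degree~$2$ \cite{DJ}. If it is formal, its cohomology is of the
  form~\eqref{eq:PD}. By a theorem of Choi, Panov and Suh \cite[Thm.~1.3]{CPS}, a
  quasitoric manifold with this cohomology ring is homeomorphic to
  $\prod_i\CP^{a_i}$.

  In~(ii), the cohomology is generated in degree~$2$ if $b_2>0$, and it determines
  the homotopy type by the Whitehead--Milnor theorem. This leaves the three spaces
  listed. The sphere $S^4$ is formal since the normalized cochains on
  $\Delta^4/\partial\Delta^4$ have trivial differential and trivial
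  operations~$E_l$.

  In~(iii), the rational cohomology is generated in degree~$2$, and its quadratic
  relations are spanned by the Killing forms of the simple factors, restricted to
  the Lie algebra of the torus. In~\eqref{eq:PD} the quadratic relations are
  spanned by squares of linear forms. So formality forces all simple factors to
  have rank one, in which case the quotient is $(\CP^1)^r$.
\end{proof}

\begin{corollary}
  Let $X$ be a closed simply connected $4$-manifold with $b_2\ge3$, or a
  quasitoric manifold of dimension~$2n$ with $b_2>n$. If $\kk$ is not a
  $\Q$-algebra, then $C^*(X;\kk)$ is not quasi-isomorphic as an hga to any
  commutative dga.
\end{corollary}

\begin{proof}
  Some prime~$p$ is not invertible in~$\kk$. By Addendum~\ref{add:ring}, a
  commutative model would force $H^*(X;\F_p)$ to be of the form~\eqref{eq:PD}.
  Then $b_2=r\le\sum a_i=\frac12\dim X$.
\end{proof}

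For instance, the blow-up of~$\CP^2$ in two points is not hga formal at any prime,
although simply connected closed $4$-manifolds are formal in the sense of dgas
over every field \cite[Sec.~4.1]{BB}.

\begin{example}
  Part~(ii) of Theorem~\ref{thm:converse} says more than part~(i) for all primes.
  The ring $\Z[x,y]/(x^2,\,y^4+2xy^3)$ is the cohomology of a toric $\CP^3$-bundle
  over~$\CP^1$. It is visibly monomial modulo~$2$, and modulo an odd prime it is
  monomial in $x$ and $y+x/2$. It is not monomial over~$\Z$: the only primitive
  classes of degree~$2$ with square zero are~$\pm x$, and
  $(y+mx)^4=(4m-2)\,xy^3\ne0$ for all $m\in\Z$. So this manifold is not hga formal
  over~$\Z$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BF}
C.~Berger, B.~Fresse,
Combinatorial operad actions on cochains,
\textit{Math.\ Proc.\ Camb.\ Philos.\ Soc.}~\textbf{137} (2004), 135--174

\bibitem{BB}
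A.~Berglund, K.~B\"orjeson,
Free loop space homology of highly connected manifolds,
\texttt{arXiv:1502.03356}

\bibitem{Borel}
A.~Borel,
\textit{Linear algebraic groups}, 2nd ed.,
Springer, New York 1991

\bibitem{CPS}
S.~Choi, T.~Panov, D.~Y.~Suh,
Toric cohomological rigidity of simple convex polytopes,
\textit{J.~London Math.\ Soc.}~\textbf{82} (2010), 343--360;
\texttt{arXiv:0807.4800}

\bibitem{DJ}
M.~W.~Davis, T.~Januszkiewicz,
Convex polytopes, Coxeter orbifolds and torus actions,
\textit{Duke Math.~J.}~\textbf{62} (1991), 417--451

\bibitem{Franz}
M.~Franz,
Homotopy Gerstenhaber formality of Davis--Januszkiewicz spaces,
\textit{Homology Homotopy Appl.}~\textbf{23} (2021);
\texttt{arXiv:1907.04782}

\bibitem{Fresse}
B.~Fresse,
\textit{Modules over operads and functors},
Lecture Notes in Math.~\textbf{1967}, Springer, Berlin 2009

\bibitem{GS}
M.~Gerstenhaber, S.~D.~Schack,
Simplicial cohomology is Hochschild cohomology,
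\textit{J.~Pure Appl.\ Algebra}~\textbf{30} (1983), 143--156

\bibitem{GV}
M.~Gerstenhaber, A.~A.~Voronov,
Homotopy G-algebras and moduli space operad,
\textit{Internat.\ Math.\ Res.\ Notices}~\textbf{1995} (1995), 141--153

\bibitem{HL}
G.~Heuts, M.~Land,
Formality of $\mathbb E_n$-algebras and cochains on spheres,
\texttt{arXiv:2407.00790}

\bibitem{Horel}
G.~Horel,
$E_2$-formality via obstruction theory,
\texttt{arXiv:2407.16236}

\bibitem{Kadeishvili}
T.~Kadeishvili,
Twisting elements in homotopy G-algebras,
\texttt{arXiv:0709.3130}

\bibitem{May}
J.~P.~May,
\textit{Simplicial objects in algebraic topology},
Chicago Univ.\ Press, Chicago 1992

\bibitem{MS}
J.~E.~McClure, J.~H.~Smith,
Multivariable cochain operations and little $n$-cubes,
\textit{J.~Amer.\ Math.\ Soc.}~\textbf{16} (2003), 681--704

\bibitem{PQ}
A.~P\'al, G.~Quick,
On the completed group algebra and formality for pro-$p$ groups,
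\texttt{arXiv:2612.15091}

\bibitem{Trevisan}
A.~Trevisan,
Generalized Davis--Januszkiewicz spaces, multicomplexes and monomial rings,
\textit{Homology Homotopy Appl.}~\textbf{13} (2011), 205--221

\end{thebibliography}
\end{document}
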